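\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb}

\def\dbar{\bar\partial}
\def\ddbar{\partial\dbar}
\def\C{{\mathbb C}}
\def\A{{\mathcal A}}
\def\Re{{\rm Re\,}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The minimum principle and approximation of geodesics]
{The minimum principle and approximation of geodesics in the space of
K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Berndtsson's theorem that Bergman geodesics
converge uniformly at the rate $\log p/p$, without using positivity of
direct images. We also show that the theorem can be obtained from
H\"ormander's $L^2$-estimate alone.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{B}, Berndtsson developed a curvature formula for direct image
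bundles from \cite{B1}, and applied it to sharpen a theorem of Phong and
Sturm, \cite{PS}, on the approximation of geodesics in the space of
K\"ahler metrics. This note is about the resulting approximation theorem,
Theorem 6.1 of \cite{B}, which we regard as the main theorem of that paper.
We shall prove it without any reference to the curvature of vector bundles.

Let $L$ be a line bundle over a compact connected complex manifold $Z$ of
dimension $n$, and let $\phi_0$ and $\phi_1$ be smooth metrics on $L$ of
positive curvature. Metrics are written additively, and are called
semipositive if their local weights are plurisubharmonic. We fix a smooth
metric $\chi$ on $K_Z$ and think of $e^\chi$ as a volume form. On
$E(p)=H^0(Z,L^p\otimes K_Z)$ there are two norms,
$$
\|u\|_j^2=\int_Z[u,u]e^{-p\phi_j},\qquad j=0,1,
$$
where $[u,u]=i^{n^2}u\wedge\bar u$. Take a basis $(u_k)$ which is
orthonormal for the first norm and orthogonal for the second, with
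$\|u_k\|_1=e^{\lambda_k}$. The flat curve between the two norms, and its
Bergman kernel, are given for $0\leq s\leq1$ by
$$
\Big\|\sum c_ku_k\Big\|^2_s=\sum|c_k|^2e^{2s\lambda_k},\qquad
B_s=B_s(p)=\sum[u_k,u_k]e^{-2s\lambda_k}.
$$
Throughout, $s=\log|t|$, where $t$ lies in the closure of the annulus
$U=\{0<\log|t|<1\}$. The {\it Bergman geodesic} is the metric
$$
b_p=\frac1p\,(\log B_s(p)-\chi)
$$
on the pullback of $L$ to $\bar U\times Z$. (In the notation of \cite{B}
it is $\phi_{(p)}-\chi/p$.) Let $\A$ be the class of smooth semipositive
metrics $\phi$ on this pullback with $\phi\leq\phi_j$ for $s=j$, and put
$\phi^*=\sup_\A\phi$. This is the weak geodesic from $\phi_0$ to $\phi_1$.
Berndtsson's theorem says that for $p$ large
\begin{equation}\label{main}
\sup|b_p-\phi^*|\leq C\,\frac{\log p}{p}.
\end{equation}

\bigskip

The difficult half of \eqref{main} is the estimate of $B_s$ from below. In
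\cite{B} the flat curve is compared with the $L^2$-norms defined by
$\phi(t,\cdot)$ for intermediate $t$. This takes the positivity theorem for
direct images and a maximum principle for metrics on vector bundles, and
the Ohsawa-Takegoshi theorem is applied afterwards. The later versions in
\cite{B2}, \cite{DLR} and \cite{DW} also rest on positivity of direct
images.

Here the intermediate $L^2$-norms do not appear. By Cauchy's inequality
$[u,u]\leq B_s\|u\|_s^2$, and by H\"older's inequality
$\|u\|_s\leq\|u\|_0^{1-s}\|u\|_1^s$. Hence
\begin{equation}\label{holder}
B_s\geq\frac{[u,u]}{\|u\|_0^{2(1-s)}\,\|u\|_1^{2s}}
\end{equation}
for every nonzero $u$ in $E(p)$. It is therefore enough to find one section
which is large at a given point and small in {\it both} boundary norms. For
this we need one semipositive weight on $Z$ lying below both $\phi_0$ and
$\phi_1-\mu$, for a suitable constant $\mu$. The Legendre transform of
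$\phi$ in the variable $s$ is such a weight.

The weight is constructed in section 2 and the theorem is proved in section
3. The only results quoted are H\"ormander's estimate and the
Ohsawa-Takegoshi theorem for a point in a ball, both of which are also used
in \cite{B}. The curvature formula, the maximum principle for vector
bundles and the Tian-Catlin-Zelditch expansion are not needed. Section 4,
which can be skipped, removes the Ohsawa-Takegoshi theorem as well.

The ingredients are known. The Legendre transform is semipositive by
Kiselman's minimum principle, \cite{K}, whose short proof we include. It
was used by Ross and Witt Nystr\"om, \cite{RWN}, to study geodesic rays,
including those that Phong and Sturm obtain from Bergman kernels, and by
Darvas and Rubinstein, \cite{DR}, to describe geodesic segments. These two
papers are the closest to ours in method. Interpolation of Hermitian norms
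is used by Finski in \cite{F}, where the convergence of Bergman geodesics
is an input. (Finski also has a recent convergence theorem for big line
bundles, which we know only from the account in \cite{CDF}.) What we have
not seen elsewhere is the proof of \eqref{main} by combining the Legendre
transform with \eqref{holder}, and the argument of section 4.

\section{The minimum principle}

We begin with Kiselman's theorem. The idea of proving it with analytic
discs is not new; see for instance \cite{LP}.

\begin{lma}\label{kis}
Let $D$ be open in $\C^n$, and let $g$ be a bounded function on
$(0,1)\times D$ such that $g(\Re\tau,z)$ is plurisubharmonic in $(\tau,z)$.
Then $v(z)=\inf_s g(s,z)$ is plurisubharmonic.
\end{lma}

\begin{proof}
As an infimum of upper semicontinuous functions, $v$ is upper
semicontinuous. To check the mean value inequality we may assume that $n=1$
and that $D$ contains the closed unit disc. Let $a>v$ be a continuous
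function on the unit circle. Near any point of the circle, the inequality
$$
g(s(\zeta),\zeta)<a(\zeta)
$$
has a constant solution $s(\zeta)$ in $(0,1)$. Since $g$ is convex in $s$,
a partition of unity gives a continuous solution on the whole circle. The
inequality persists under small uniform perturbations of $s(\zeta)$, so we
may take $s=\Re P$ with $P$ a polynomial. By the maximum principle
$0<\Re P<1$ on the closed disc. Thus $g(\Re P(\zeta),\zeta)$ is subharmonic
near the closed disc, and
$$
v(0)\leq g(\Re P(0),0)\leq\frac1{2\pi}\int_0^{2\pi}a(e^{i\alpha})\,d\alpha .
$$
Now let $a$ decrease to $v$.
\end{proof}

The next proposition is one half of the formula for geodesics in \cite{DR}.

\begin{prop}\label{support}
Let $\phi\in\A$, let $(t_0,x)\in U\times Z$ and put $s_0=\log|t_0|$. There
are a bounded semipositive metric $\psi$ on $L$ over $Z$ and a real number
$\mu$ such that
$$
\psi\leq\phi_0,\qquad \psi+\mu\leq\phi_1,\qquad
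\psi(x)+s_0\mu\geq\phi(t_0,x).
$$
\end{prop}

\begin{proof}
Put $g(s,z)=\max_{\log|t|=s}\phi(t,z)$. Then $g(\Re\tau,z)$ is upper
semicontinuous, and it is the supremum over real $\alpha$ of
$\phi(e^{\tau+i\alpha},z)$. Hence it is plurisubharmonic in any local
trivialization, and in particular $g$ is convex in $s$. Let $\mu$ be the
slope of a supporting line to $g(\cdot,x)$ at $s_0$, and put
\begin{equation}\label{leg}
\psi(z)=\inf_{0<s<1}\big(g(s,z)-s\mu\big).
\end{equation}
This metric is semipositive by Lemma \ref{kis}. The first two inequalities
follow if we let $s$ tend to $0$ and to $1$. The third holds because for
$z=x$ the infimum is attained at $s_0$.
\end{proof}

\section{Convergence of Bergman geodesics}

We prove \eqref{main} in the following more precise form.

\begin{thm}\label{thm}
There are constants $m$ and $C$, depending only on $Z$, $L$, $\phi_0$,
$\phi_1$ and $\chi$, such that for $p\geq m$
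$$
-\frac Cp\leq b_p-\phi^*\leq\frac{n\log p+C}{p}
\qquad\text{on }\bar U\times Z.
$$
\end{thm}

From now on $C$ denotes various constants depending only on these data. Put
$\omega=i\ddbar\phi_0$ and $M=\max|\phi_1-\phi_0|$. The metric $\phi_0-M$
belongs to $\A$, and the maximum principle in $t$ gives
\begin{equation}\label{bound}
\phi^*\leq\phi_0+M.
\end{equation}

By compactness, every $x$ in $Z$ is the center of a coordinate ball
$\{|z|<1\}$, with a trivialization of $L$, in which $\phi_0$, $\phi_1$ and
$\chi$ are bounded in $C^2$ and $\omega$ is comparable to the Euclidean
metric, all uniformly in $x$. Fix a smooth function $0\leq\theta\leq1$ with
compact support in the unit ball, equal to $1$ for $|z|\leq1/2$, and let
$$
\rho=n\,\theta\log|z|^2\leq0,
$$
extended by zero to $Z$. This function is plurisubharmonic for $|z|<1/2$
and bounded in $C^2$ elsewhere. We can therefore choose a positive integer
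$m$, independent of $x$, with
\begin{equation}\label{m}
m\omega+i\ddbar\rho\geq\omega,\qquad m\omega\geq i\ddbar\chi .
\end{equation}

The section to be inserted in \eqref{holder} comes from the next lemma. It
is a standard construction going back to Demailly, \cite{D2}, and a variant
of it is Theorem 6.3 of \cite{B}. We give the proof in subsection 3.3.

\begin{lma}\label{peak}
Let $\psi$ be a bounded semipositive metric on $L$, let $p\geq m$, and put
$w=(p-m)\psi+m\phi_0$. For each $x$ in $Z$ there is $u$ in $E(p)$ with
$$
[u,u]=e^{w+\chi}\ \text{ at } x,\qquad \int_Z[u,u]e^{-w}\leq C .
$$
\end{lma}

\subsection{The estimate from below}

Take $\phi$ in $\A$ and $(t,x)$ in $U\times Z$. Choose $\psi$ and $\mu$ for
this point by Proposition \ref{support}, and then $u$ by Lemma \ref{peak}.
Since
$$
w\leq p\phi_0\qquad\text{and}\qquad w\leq p\phi_1-(p-m)\mu+mM,
$$
we have
$$
\|u\|_0^2\leq C\qquad\text{and}\qquad\|u\|_1^2\leq Ce^{-(p-m)\mu}.
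$$
Hence \eqref{holder} gives, at the point $x$,
$$
\log B_s-\chi\geq(p-m)(\psi+s\mu)+m\phi_0-C
\geq(p-m)\phi(t,x)+m\phi_0-C .
$$
By \eqref{bound} the right hand side is at least $p\phi(t,x)-C$. Thus
$b_p\geq\phi-C/p$ on $U\times Z$, and by continuity on $\bar U\times Z$.
Taking the supremum over $\phi$ we get the first inequality of Theorem
\ref{thm}.

\subsection{The estimate from above}

Here we follow \cite{B}, with the mean value inequality in place of the
asymptotic expansion. Let $j$ be $0$ or $1$. In the ball centered at $x$,
write $\phi_j(z)=\phi_j(0)+2\Re\ell(z)+O(|z|^2)$ with $\ell$ complex
linear. For $u$ in $E(p)$, the mean value inequality for $|ue^{-p\ell}|^2$
over $\{|z|<p^{-1/2}\}$ shows that
$[u,u]\leq Cp^ne^{p\phi_j+\chi}\|u\|_j^2$ at $x$. Taking the supremum over
$\|u\|_j\leq1$ we get
\begin{equation}\label{bdry}
B_j\leq Cp^ne^{p\phi_j+\chi},\qquad j=0,1 .
\end{equation}
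Now consider the metric on $L$ over $\bar U\times Z$ given by
\begin{equation}\label{xi}
\xi_p=\frac{\log B_s+(m\phi_0-\chi)-n\log p-C_0}{p+m}.
\end{equation}
It is smooth, since $B_s>0$ by the estimate from below. It is semipositive
by \eqref{m}, since $B_s$ is locally a constant times
$\sum|t^{-\lambda_k}u_k(z)|^2$. By \eqref{bdry} it lies below $\phi_j$ for
$s=j$, if $C_0$ is a large enough constant. So $\xi_p$ belongs to $\A$, and
$\xi_p\leq\phi^*$. Together with \eqref{bound} this gives
$$
p\,b_p\leq(p+m)\phi^*-m\phi_0+n\log p+C_0\leq p\phi^*+n\log p+C,
$$
which is the second inequality of Theorem \ref{thm}.

\subsection{Proof of Lemma \ref{peak}}

We use two classical results.

\medskip

\noindent{\it The Ohsawa-Takegoshi theorem}, \cite{OT}. If $w$ is a bounded
plurisubharmonic function in the unit ball of $\C^n$, there is a
holomorphic function $f$ in the ball with $f(0)=1$ and
$\int|f|^2e^{-w}\leq C_ne^{-w(0)}$, where $C_n$ depends only on $n$.

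\medskip

\noindent{\it H\"ormander's estimate}, \cite{H}, \cite{D1}. Let $\Omega$ be
a K\"ahler form on $Z$ and $\Phi$ a possibly singular metric on $L^p$ with
$i\ddbar\Phi\geq\Omega$. Let $h$ be a holomorphic $L^p$-valued $(n,0)$-form
on an open set, and $\eta$ a smooth function with compact support in that
set. Then $\dbar v=\dbar\eta\wedge h$ has a solution on $Z$ with
\begin{equation}\label{hor}
\int_Z[v,v]e^{-\Phi}\leq\int_Z|\dbar\eta|^2_\Omega\,[h,h]e^{-\Phi},
\end{equation}
provided the right hand side is finite.

\medskip

The first result gives a holomorphic $L^p$-valued $(n,0)$-form $h$ on the
ball centered at $x$, with $[h,h]=e^{w+\chi}$ at $x$ and
$\int[h,h]e^{-w}\leq C$. By \eqref{m} we may apply the second with
$\Omega=\omega$, $\Phi=w+\rho$ and $\eta=\theta$. Since $\rho$ is bounded
on the support of $\dbar\theta$, we get $\int[v,v]e^{-w-\rho}\leq C$. Near
$x$ the form $v$ is holomorphic and $e^{-\rho}=|z|^{-2n}$ is not
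integrable, so $v(x)=0$. As $\rho\leq0$, the holomorphic section
$u=\theta h-v$ has both the required properties. This proves the lemma, and
with it Theorem \ref{thm}. \qed

\bigskip

\noindent{\bf Remark:} Proposition \ref{support} only uses that $\phi$ is
bounded and upper semicontinuous on $\bar U\times Z$, semipositive in the
interior, and below $\phi_j$ for $s=j$. So $b_p\geq\phi-C/p$ holds on
$U\times Z$ for all such $\phi$, and letting $p\to\infty$ we find
$\phi\leq\phi^*$. The envelope, and hence the theorem, therefore does not
depend on how much regularity is asked of the members of $\A$. We do use
that the boundary data are invariant under rotation. Other boundary data,
as in \cite{DW}, are not covered by this argument.

\section{Doing without the extension theorem}

We finally show that \eqref{main} follows from \eqref{hor} alone. The
Ohsawa-Takegoshi theorem was used to find the local form $h$. On a ball so
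small that $w$ is nearly constant, one can instead take $h$ constant. The
point is that an exponentially small radius costs only a factor $p$, which
is harmless in \eqref{main}. Lipschitz constants below refer to the metric
$\omega$.

\begin{lma}\label{peak2}
Fix $A\geq1$. Let $p$ be large, let $\psi$ be a semipositive metric on $L$
such that $\psi-\phi_0$ has Lipschitz constant at most $e^{Ap}$, and put
$w=(p-m)\psi+m\phi_0$. For each $x$ in $Z$ there is $u$ in $E(p)$ with
$$
[u,u]=e^{w+\chi}\ \text{ at } x,\qquad \int_Z[u,u]e^{-w}\leq C_A\,p .
$$
\end{lma}

\begin{proof}
Let $r=e^{-(A+1)p}<1/2$. The oscillation of $w$ on $\{|z|<r\}$ is at most
$Cpe^{Ap}r\leq C$. Let $h$ be a form with constant coefficient such that
$[h,h]=e^{w+\chi}$ at $x$. Then $[h,h]e^{-w}\leq C\,dV$ for $|z|<r$, where
$dV$ is Lebesgue measure. Put
$$
\eta(z)=\theta(z/r),\qquad \sigma=\frac1p\,\theta\log(|z|^2+r^2),\qquad
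\Omega=\omega+i\ddbar\sigma .
$$
Then $|\sigma|\leq2(A+1)$. Moreover $\sigma$ is plurisubharmonic for
$|z|<1/2$ and is $O(1/p)$ in $C^2$ elsewhere, so $\Omega$ is a K\"ahler
form for $p\geq C$. For $|z|<r$,
$$
\Omega\geq\frac{r^2}{p\,(|z|^2+r^2)^2}\,i\ddbar|z|^2
\geq\frac1{4pr^2}\,i\ddbar|z|^2,
$$
so $|\dbar\eta|^2_\Omega\leq Cp$. By \eqref{m} we may apply \eqref{hor}
with $\Phi=w+\rho+\sigma$, and since $\sigma$ is bounded we obtain
$$
\int_Z[v,v]e^{-w-\rho}\leq C_A\,p\int_{r/2<|z|<r}|z|^{-2n}dV\leq C_A\,p .
$$
As before $v(x)=0$, and we take $u=\eta h-v$.
\end{proof}

Suppose that $\phi$ lies in $\A$ and that $\phi(t,\cdot)-\phi_0$ has
Lipschitz constant at most $e^{Ap}$ for all $t$. Such a bound is preserved
by suprema and infima, so it also holds for $\psi-\phi_0$, with $\psi$ as
in \eqref{leg}. Subsection 3.1, with Lemma \ref{peak2} in place of Lemma
\ref{peak}, then gives
\begin{equation}\label{lip}
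b_p\geq\phi-C_A\frac{\log p}{p}.
\end{equation}
We use this inequality three times.

First take $\phi=\phi_0-M$ and $A=1$. This shows that $B_s>0$, so the
estimate from above in subsection 3.2 remains valid. Together, the two
estimates give $e^{-Cp}\leq B_s(p)\leq e^{Cp}$ in our coordinate balls. For
fixed $s$ we have $B_s=|F|^2$ there, with $F$ a holomorphic vector valued
function, so by Cauchy's estimates
$$
|d_z\log B_s(p)|\leq 2|dF|/|F|\leq e^{Cp}
$$
at the center of each ball.

Hence there is a fixed $A$ such that, for all large $p$, we may take
$\phi=\xi_{2p}$ in \eqref{lip}. Since $b_{2p}\leq\phi_0+C$, formula
\eqref{xi} shows that $\xi_{2p}\geq b_{2p}-C\log p/p$. Thus
$b_p\geq b_{2p}-C\log p/p$, and by iteration, for every $N$,
$$
b_p\geq b_{2^Np}-C\sum_{\nu\geq0}\frac{\log(2^\nu p)}{2^\nu p}
\geq b_{2^Np}-C\,\frac{\log p}{p}.
$$

Finally, any fixed $\phi$ in $\A$ is smooth on $\bar U\times Z$, so
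\eqref{lip} applies to it at level $2^Np$ once $N$ is large. Therefore
$\liminf_N b_{2^Np}\geq\phi$, and $b_p\geq\phi-C\log p/p$ with $C$
independent of $\phi$. Taking the supremum over $\A$ and using the estimate
from above, we again get \eqref{main}.

\end{document}
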